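# Existence and Classification of Time-Dependent Matrix Product States for Open Reaction-Diffusion Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator algebra by which Schütz encoded the master equation of a one-dimensional reaction-diffusion process with open ends. It has a representation for all rates and all initial distributions, but for generic rates no finite one. The known two-dimensional time-dependent representation is the first member of a hierarchy with one member in each dimension. This hierarchy extends to processes with reactions and has a counterpart for the asymmetric exclusion process. For the symmetric exclusion process we prove a converse. Let $a,b$ be the total boundary rates. Finite time-dependent solutions require equal reservoir densities, and for each $b$ they exist for a countable dense set of $a$. If the normalization matrix is non-resonant, then $1/a+1/b$ must be an integer, and the only possible relaxation mode is one exact Bethe string, with decay rate $a+b$.

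## 1 Stochastic Dynamics and Operator Algebras

The master equation of a lattice gas is a linear equation whose generator can be read as the Hamiltonian of a quantum spin chain. In one dimension its stationary solution can often be written as a product of matrices, one for each site. For the open exclusion process this was found by Derrida, Evans, Hakim and Pasquier [1]. The matrices obey quadratic relations that do not involve the length of the chain, so one representation solves the problem for all lengths.

Stinchcombe and Schütz let the matrices depend on time [2], and Schütz extended their algebra to all twelve nearest-neighbour reaction and diffusion rates [3]. He found one time-dependent representation. It is two-dimensional and describes the symmetric exclusion process with two constraints on the boundary rates. He left open the existence and construction of representations in general, and their relation to integrability.

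Much more is now known about the stationary algebra. Krebs and Sandow showed that it always has a representation [4], and its finite representations for the exclusion process have been classified [5]. The dynamic algebra has mostly been used without representations, to obtain Bethe equations, correlation functions and integrability criteria [6]. Bethe vectors have been written as matrix products [7], with matrices that depend on the Bethe roots and thus in general on the length. On special manifolds, shock measures are known to perform random walks [8]. Recent work shows that the local relations are necessary for injective matrix product states [9], and lifts them to operators intertwining open exclusion processes [10]. We know of no further finite time-dependent representation of the open-chain algebra in this literature, and of no classification.

Sec. 2 defines the processes. In Sec. 3 we settle the existence question and construct finite representations of arbitrarily large dimension. Sec. 4 contains the main result, a classification for the symmetric exclusion process. Its proof uses the Bethe equations of the open Heisenberg chain [11] in a form that needs no completeness or string hypothesis. The mode that it singles out is a boundary string [12] which matches both boundaries exactly.

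## 2 Reaction-Diffusion Processes with Open Boundaries

Each site $k=1,\dots,L$ has occupation number $n_k=0,1$. The probability vector $f_L(t)\in(\mathbb C^2)^{\otimes L}$ obeys

$$\dot f_L=-H_Lf_L,\qquad H_L=K_1+\sum_{k=1}^{L-1}h_k+K_L. \tag{1}$$

The $4\times4$ matrix $h$ has vanishing column sums, and its off-diagonal entries are minus the twelve bulk rates. The matrix $K_1$ injects particles at site 1 with rate $\alpha$ and removes them with rate $\gamma$. The matrix $K_L$ does the same at site $L$ with rates $\delta$ and $\beta$. Put

$$a=\alpha+\gamma>0,\qquad b=\beta+\delta>0,\qquad \rho_a=\alpha/a,\qquad \rho_b=\delta/b .$$

For a density $\rho$ we use the one-site basis $\nu=(1-\rho)|0\rangle+\rho|1\rangle$, $\mu=|1\rangle-|0\rangle$, and call a factor $\mu$ a magnon. The amplitude of $f_L$ for magnons at $k_1<\dots<k_r$ is the correlation function $\langle\prod_j(n_{k_j}-\rho)\rangle$. If $\rho_a=\rho_b=\rho$, then

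$$K_1\nu=K_L\nu=0,\qquad K_1\mu=a\mu,\qquad K_L\mu=b\mu. \tag{2}$$

The processes that conserve the number of magnons are given by

$$\begin{aligned}
h(\nu\otimes\nu)&=0, & h(\mu\otimes\nu)&=m_1\,\mu\otimes\nu-w_+\,\nu\otimes\mu,\\
h(\mu\otimes\mu)&=m_3\,\mu\otimes\mu, & h(\nu\otimes\mu)&=m_2\,\nu\otimes\mu-w_-\,\mu\otimes\nu .
\end{aligned}\tag{3}$$

Counting $\rho$, this is a six-parameter part of the ten-parameter class of [3, 13]. It contains processes with all twelve rates positive, for example the one that resamples both sites from $\nu\otimes\nu$, and all nearby members.

The symmetric exclusion process is the case $m_1=m_2=w_\pm=1$, $m_3=0$. Then $1-h_k$ exchanges sites $k$ and $k+1$. For $\rho_a=\rho_b$ the Hamiltonian in the sector with $r$ magnons is the real symmetric matrix

$$H_L^{(r)}=\sum_{k=1}^{L-1}h_k+a\hat n_1+b\hat n_L, \tag{4}$$

where $\hat n_k$ counts magnons. The asymmetric exclusion process, with rate $p$ to the right and $q\ne p$ to the left, is not of the form (3).

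## 3 Representations of the Dynamic Algebra

Let $E(t),D(t),S(t),T(t)$ act on an auxiliary space, whose vectors we write with round brackets. Put

$$X=E|0\rangle+D|1\rangle,\qquad Y^\pm=\tfrac12\dot X\pm\big(S|0\rangle+T|1\rangle\big).$$

With $C=E+D$ and $N=D-\rho C$ one has $X=C\nu+N\mu$. The dynamic algebra of [3] reads

$$\dot X=Y^++Y^-,\qquad h\,X\otimes X+Y^-\otimes X+X\otimes Y^+=0, \tag{5}$$

$$(W|\,(Y^++K_1X)=0,\qquad (Y^-+K_LX)\,|V)=0, \tag{6}$$

with constant vectors $(W|$ and $|V)$. Summing these relations along the chain shows that

$$f_L(t)=(W|X(t)^{\otimes L}|V) \tag{7}$$

solves (1) for every $L$. Its normalization is $Z_L=(W|C^L|V)$. We call a representation *reduced* if, as in [3], $C$ is constant and invertible and $S+T=0$. In that case $Y^\pm$ are proportional to $\mu$.

The existence question is settled by placing the Fock construction of [4] in the Heisenberg picture.

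**Theorem 1.** *For arbitrary rates and arbitrary initial vectors $f_L(0)$, $L\ge1$, there is a representation of (5), (6) for which (7) is the solution of (1).*

*Proof.* Let the auxiliary space be the direct sum, over $n\ge0$, of the row vectors $o$ on $n$ sites. Define

$$Eo=\langle0|\otimes o,\qquad Do=\langle1|\otimes o,\qquad \Gamma o=oH_n,\qquad (W|o=o\,f_n(0),$$

with $H_0=0$ and $f_0=1$. Let $|V)=1$ in degree zero. Splitting the first site off $H_{n+2}$ gives

$$\Gamma X\otimes X=K_1X\otimes X+hX\otimes X-X\otimes K_1X+X\otimes\Gamma X .$$

Put $X(t)=e^{-t\Gamma}Xe^{t\Gamma}$, $Y^+=-K_1X(t)$ and $Y^-=[X(t),\Gamma]+K_1X(t)$. The displayed identity then gives (5). The first relation in (6) holds identically. The second follows from $\Gamma|V)=0$ and $H_1=K_1+K_L$. Finally, (7) equals $e^{-tH_L}f_L(0)$. ∎

We turn to finite representations. Take $h$ as in (3), $\rho_a=\rho_b=\rho$, and $C$ constant and invertible. The $\mu\otimes\nu$ and $\nu\otimes\mu$ components of (5) are solved by

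$$Y^-=(w_-CNC^{-1}-m_1N)\,\mu,\qquad Y^+=(w_+C^{-1}NC-m_2N)\,\mu .$$

The remaining relations are

$$\begin{gathered}
\dot N=w_-CNC^{-1}+w_+C^{-1}NC-(m_1+m_2)N,\\
w_-CNC^{-1}N+w_+NC^{-1}NC=(m_1+m_2-m_3)N^2,\\
(W|\big(w_+C^{-1}NC-(m_2-a)N\big)=0,\qquad \big(w_-CNC^{-1}-(m_1-b)N\big)|V)=0 .
\end{gathered}\tag{8}$$

**Theorem 2.** *Let $r\ge1$, and let nonzero numbers $c_0=1,c_1,\dots,c_r$ satisfy*

$$\begin{gathered}
w_+c_1=(m_2-a)c_0,\qquad w_-c_{r-1}=(m_1-b)c_r,\\
w_-c_{j-1}+w_+c_{j+1}=(m_1+m_2-m_3)c_j\quad(0<j<r).
\end{gathered}\tag{9}$$

*Then there is a reduced representation of dimension $r+1$ with*

$$f_L(t)=\nu^{\otimes L}+\lambda\,e^{-[a+b+(r-1)m_3]t}\,\Psi_L ,\tag{10}$$

*where $\lambda$ is arbitrary. The vector $\Psi_L$ has $r$ magnons and amplitudes $\prod_{j=0}^rc_j^{\,k_{j+1}-k_j-1}$, with $k_0=0$ and $k_{r+1}=L+1$.*

*Proof.* Take $(W|=(0|$, $|V)=|0)+\lambda|r)$ and

$$C=\sum_{j=0}^rc_j|j)(j|,\qquad N=\sum_{j=1}^re^{-\epsilon_jt}|j-1)(j|,\qquad \epsilon_j=m_1+m_2-w_-\frac{c_{j-1}}{c_j}-w_+\frac{c_j}{c_{j-1}} .$$

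The first line of (8) holds by the choice of $\epsilon_j$. The other three relations are the equations (9). These also give $\sum_j\epsilon_j=a+b+(r-1)m_3$. ∎

For $w_+\neq0$, the system (9) fixes the $c_j$ and imposes one condition, which is linear in $b$. For given $L$, $0<\rho<1$ and small $\lambda$, (10) is a probability distribution. Only its $r$-point functions differ from equilibrium.

For the symmetric exclusion process, (9) becomes

$$c_j=1-ja,\qquad \frac1a+\frac1b=r, \tag{11}$$

and the decay rate is $a+b$. The case $r=1$ is the representation of [3], up to a factor 2 in the unit of time.

The asymmetric process has a similar hierarchy. Let $p>q>0$ and $\rho_a=\rho_b=\rho\in(0,1)$. The function

$$\chi(x)=\frac{(1-x)(1-\rho+\rho x)}{(p-q)\,x}$$

decreases from $+\infty$ to $-\infty$ on $x>0$.

**Theorem 3.** *Suppose that $x_j=x_0(p/q)^j>0$ satisfy $\chi(x_0)=1/a$ and $\chi(x_r)=-1/b$. Then the algebra of the asymmetric exclusion process has a representation of dimension $2r+2$ with*

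$$f_L(t)=Z_L\pi_L+\lambda e^{-(a+b)t}\Psi_L\qquad(L\ge r).$$

*Here $\pi_L$ is the stationary distribution, $Z_L\ne0$ and $\Psi_L\neq0$. The representation is reduced unless some $x_j$ equals 1.*

*Proof.* Let $U=\sum_{j=1}^r|j-1)(j|$ and

$$D=\operatorname{diag}\frac{\rho(1-x_j)}{p-q},\qquad E=\operatorname{diag}\frac{(1-\rho)(1/x_j-1)}{p-q}+U .$$

Comparing diagonal and superdiagonal entries gives $pDE-qED=\rho E-(1-\rho)D$. This is the relation $hX\otimes X=\nu\otimes X-X\otimes\nu$.

The matrix $C=\operatorname{diag}\chi(x_j)+U$ has distinct eigenvalues. It has eigenvectors with $(W|C=(W|/a$ and $C|V)=-|V)/b$, and all their components $W_j,V_j$ are nonzero. Choose a polynomial $\Gamma$ in $C$ with $(W|\Gamma=a(W|$ and $\Gamma|V)=-b|V)$, taking $\Gamma=C^{-1}$ when it exists. Put

$$X(t)=e^{-t\Gamma}Xe^{t\Gamma},\qquad Y^-=X(t)\Gamma-\nu,\qquad Y^+=\nu-\Gamma X(t).$$

Then (5) holds. So does (6), because $(K_1-a)X=-aC\nu$ and $(K_L-b)X=-bC\nu$.

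The state (7) is $e^{-(a+b)t}\Psi_L$. If $\Psi_L$ vanished for some $L\ge r$, then so would

$$(W|D^mC^{L-m}|V)=(-b)^{m-L}\sum_jW_jV_jD_{jj}^m,\qquad m=0,\dots,r.$$

This is impossible, since the $D_{jj}$ are distinct.

For the stationary part we use a representation of the type found in [5]. With $\phi_j=\rho x_j/(1-\rho)$, let

$$D'=\operatorname{diag}\frac{1+\phi_j}{p-q},\qquad E'=\operatorname{diag}\frac{1+1/\phi_j}{p-q}+U .$$

These satisfy $pD'E'-qE'D'=D'+E'$, which is (5) with $Y^\pm=\pm\mu$. One finds $N'=-\operatorname{diag}\chi(x_j)-\rho U$. Hence there are vectors with $(W'|N'=-(W'|/a$ and $N'|V')=|V')/b$, which is (6). The previous argument, with $N'$ in place of $C$, shows that this stationary vector is nonzero for $L\ge r$. The direct sum of the two representations proves the theorem. ∎

In particular, $\alpha+\beta+\gamma+\delta$ is an eigenvalue of $H_L$ for all $L\geq r$. The rates lie on the $r$-shock manifold of [5, 8], at the points where $\alpha\beta=\gamma\delta$.

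## 4 Classification of Finite Solutions

A *finite solution* is a family (7) of $d\times d$ matrix products that solves (1) for every $L\ge1$, with $C$ constant and invertible and $Z_L$ not identically zero. We do not assume the algebra. Thus every finite normalizable representation with constant invertible $C$ is covered, whether or not $S+T=0$.

Let $\Lambda$ be the set of ratios of eigenvalues of $C$. We call $C$ *non-resonant* if $\Lambda$ contains no root of unity other than 1.

**Theorem 4.** *There is no finite solution if the sixteen rates are algebraically independent over $\mathbb Q$. There is none for the symmetric exclusion process with $\rho_a\ne\rho_b$.*

*Proof.* Since $C$ is invertible, $Z_L\neq0$ for some $L\ge2d$. Consider the matrix

$$M_{ij}=\Big\langle\prod_{k\le i}(n_k-\rho_a)\prod_{k>L-j}(n_k-\rho_b)\Big\rangle,\qquad 0\le i,j\le d .$$

In a finite solution it factors through $\mathbb C^d$, so $\det M=0$. Letting $t\to\infty$ gives $\det M=0$ in the stationary state.

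For the symmetric process with $\rho_a\ne\rho_b$, the exact stationary solution [1, 14] gives

$$M_{ij}=(-a)^{-i}b^{-j}\frac{\mathcal Z_{L-i-j}}{\mathcal Z_L},\qquad \mathcal Z_n=(\rho_a-\rho_b)^{-n}\prod_{l=0}^{n-1}\Big(l+\frac1a+\frac1b\Big).$$

Up to the geometric factor, the $\mathcal Z_n$ are the moments of a gamma distribution. Their Hankel determinants are nonzero, so $\det M\ne0$.

For general rates, the stationary value of $\det M$ is a rational function of the rates with rational coefficients. We have just shown that it is not identically zero. It therefore cannot vanish at algebraically independent rates. ∎

**Theorem 5.** *Consider the symmetric exclusion process with $\rho_a=\rho_b$.*

*(i) For each $b>0$, the values of $a$ that admit a non-stationary finite solution form a countable dense subset of $(0,\infty)$.*

*(ii) A non-stationary finite solution with non-resonant $C$ exists if and only if $r=1/a+1/b$ is an integer and $2/a$ is not. Every such solution has $d\ge r+1$ and the form*

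$$f_L(t)=Z_L\,\nu^{\otimes L}+g_L\,e^{-(a+b)t}\,\Psi_L ,$$

*where the $g_L$ are numbers and $\Psi_L$ is given by Theorem 2 and (11).*

Existence in (ii) follows from Theorem 2, with $d=r+1$. Indeed, if $2/a\notin\mathbb Z$, the real numbers $c_j=1-ja$ are nonzero and have distinct moduli. The rest of the proof takes seven steps.

**Step 1: extension of the amplitudes.** Fix $r\geq1$ and put $\ell_j=k_{j+1}-k_j-1$ for $0\le j\le r$. The $r$-magnon amplitude is

$$(W|C^{\ell_0}NC^{\ell_1}\cdots NC^{\ell_r}|V)=(W|G_{k_1}\cdots G_{k_r}C^L|V),\qquad G_k=C^{k-1}NC^{-k}. \tag{12}$$

This makes sense for all integers $\ell_j$. In each $\ell_j$ it obeys the recurrence given by the characteristic polynomial of $C$, which can be solved in both directions. It is therefore a fixed linear function of its values on any box of side $d$. In particular it is smooth in $t$. Moreover, a linear relation with constant coefficients that holds for large values of some $\ell_j$ holds for all their values.

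Regard (12) as the value on $z_1^{k_1}\cdots z_r^{k_r}$ of a linear form $\psi_L$ on $\mathcal R=\mathbb C[z_1^{\pm1},\dots,z_r^{\pm1}]$. The magnons move freely when all $\ell_j\ge1$. Hence, for all $F\in\mathcal R$,

$$\partial_t\psi_L(F)=-\psi_L(\mathcal EF),\qquad \mathcal E=\sum_j\epsilon_j,\qquad \epsilon_j=2-z_j-z_j^{-1}. \tag{13}$$

Let $\Theta$ be the characteristic polynomial of the map $G\mapsto CGC^{-1}$. Its roots form $\Lambda$. Since $G_{k+1}=CG_kC^{-1}$, the form $\psi_L$ vanishes on all multiples of $\Theta(z_j)$ and of $\Theta(z_jz_{j+1})$.

**Step 2: countability.** In a non-stationary solution the amplitude (12) is nonzero for some $r\ge1$. By Step 1, the $r$-magnon part of $f_L$ is then nonzero for infinitely many $L$. By (13), its decay rates lie in a finite set independent of $L$. So infinitely many $H_L^{(r)}$ share an eigenvalue. We show that $a$ must then be algebraic over $\mathbb Q(b)$.

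First take $a=0$ in (4). We claim that $\langle\hat n_1\rangle\to0$ as $L\to\infty$ along any sequence of normalized eigenvectors $\Phi$ with $r$ magnons.

The relations $h_k^2=2h_k$ and $h_kh_{k\pm1}h_k=h_k$ imply

$$[h_k+h_{k+1},[h_k,h_{k+1}]]=2(h_{k+1}-h_k).$$

Put $J=L-3$, $R_k=[h_{k+2},[h_k,h_{k+1}]]$ and

$$B=\sum_{k=1}^J\Big(1-\frac{k-1}J\Big)[h_k,h_{k+1}].$$

The Jacobi identity gives $[h_{k-1},[h_k,h_{k+1}]]=-R_{k-1}$. Summation by parts then yields

$$[H_L^{(r)},B]=-2h_1+\frac1J\sum_{k=1}^J(R_k+2h_{k+1}).$$

The left side has zero expectation in $\Phi$. Each summand on the right is a symmetric operator on four sites that annihilates the state without magnons there. The sum of their expectations is thus $O(r)$. Hence $\|h_1\Phi\|^2=2\langle h_1\rangle\to0$.

Suppose that $h_{k-1}\Phi\to0$ and $h_k\Phi\to0$, with $h_0=0$. Since $\|H_L^{(r)}\|\le4r+b$, we get $[H_L^{(r)},h_k]\Phi\to0$, and hence $h_kh_{k+1}\Phi\to0$. It follows that $h_{k+1}\Phi=h_{k+1}h_kh_{k+1}\Phi\to0$. By induction, $\langle\hat n_k\rangle-\langle\hat n_1\rangle\to0$ for each fixed $k$. As $\sum_k\langle\hat n_k\rangle=r$, the claim follows.

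Now let $a$ be transcendental over $\mathbb Q(b)$. By Gauss's lemma, the characteristic polynomials with the shared root have a common monic factor over $\mathbb Q(b)[a]$. We may therefore treat $a$ as a real variable. By Rellich's theorem [15], the eigenvalues and eigenvectors of (4) can be chosen analytic in $a$. So one analytic eigenvalue branch is common to infinitely many $L$.

The slope of this branch at $a=0$ equals $\langle\hat n_1\rangle$ for each of these lengths. By the claim it is zero, so some eigenvector has $\hat n_1\Phi=0$. Applying $\hat n_1,\hat n_2,\dots$ to the eigenvalue equation gives successively $\hat n_k\Phi=0$ for all $k$. This contradicts $r\ge1$.

**Step 3: density.** Let $M=4l+1$, $\vartheta=2\pi l/M$ and $y_k=\sin(\vartheta k+\vartheta_0)$. Choose $\vartheta_0$ so that $y_1=(1-b)y_0$. Fix $L_0$ with $y_{1-L_0}\neq0$ and define $a$ by $y_{-L_0}=(1-a)y_{1-L_0}$.

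On $\mathbb C^M$, with indices modulo $M$, let $\Sigma|k)=|k+1)$ and $\hat y|k)=y_{-k}|k)$. Take $C=\Sigma\oplus\Sigma\oplus1$. Let $N$ map the second summand to the first by $e^{-(2-2\cos\vartheta)t}\,\Sigma\hat y$, and let it vanish on the other summands. Take

$$(W|=(L_0|\oplus0\oplus1,\qquad |V)=0\oplus|0)\oplus1 .$$

All products containing two factors $N$ vanish. The other relations in (8) are the recurrence $y_{k+1}+y_{k-1}=2y_k\cos\vartheta$ and the two boundary conditions just imposed.

This reduced representation has $Z_L=1$. Its one-magnon amplitude is proportional to $y_{k-L}$ for $L\equiv L_0\pmod M$, so it is not stationary. Finally,

$$a=1-\cos\vartheta+\sin\vartheta\,\cot\big(\vartheta_0+(1-L_0)\vartheta\big).$$

As $l\to\infty$, $\vartheta$ tends to $\pi/2$ and the multiples of $\vartheta$ become dense on the circle. These values of $a$ are therefore dense, which proves (i).

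**Step 4: contact conditions.** From now on $C$ is non-resonant. Compare (13) with the master equation when one $\ell_j$ is zero and the others are positive. This shows that $\psi_L$ vanishes on

$$(1+z_jz_{j+1}-2z_{j+1})F,\qquad \big(1-(1-a)z_1\big)F,\qquad z_r^L(z_r-1+b)F. \tag{14}$$

Here $F$ is any Laurent polynomial in the variables not displayed. In the first case it may also contain any power of $P=z_jz_{j+1}$.

By differentiating in $t$ we may multiply $F$ by powers of $\mathcal E$. Hence we may multiply it by powers of $\epsilon_j+\epsilon_{j+1}$, $\epsilon_1$ and $\epsilon_r$, respectively. The last two conditions thus hold for every $F$ invariant under $z_1\to1/z_1$ and $z_r\to1/z_r$, respectively.

For the first condition, note that

$$\epsilon_j+\epsilon_{j+1}=4-(z_j+z_{j+1})(1+P)/P .$$

If $F$ is symmetric in $z_j,z_{j+1}$, then $(1+P)^nF$ is therefore admissible for large $n$. Since $-1\notin\Lambda$, the polynomial $1+P$ is invertible modulo $\Theta(P)$. So $F$ itself is admissible.

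Let $\mathcal N_L$ be the space of linear forms on $\mathcal R$ that vanish on (14) for all these $F$, and on the multiples of each $\Theta(z_j)$. We determine $\mathcal N_L$ for large $L$.

**Step 5: Bethe equations.** Write $z(u)=(u-\frac12)/(u+\frac12)$ and $\epsilon(u)=1/(\frac14-u^2)$. Put $z_j=z(u_j)$, so that $\epsilon_j=\epsilon(u_j)$. Let

$$\xi_a=\frac1a-\frac12,\qquad \xi_b=\frac1b-\frac12 .$$

For $\psi\in\mathcal N_L$, define $\tilde\psi(F)=\psi\big(F\prod_j(1-z_j)\big)$ on

$$\mathcal M=\prod_j(1-z_j)^{-1}\,\mathcal R=\bigotimes_j\big(\mathbb C[\epsilon_j]\oplus u_j\mathbb C[\epsilon_j]\big).$$

The group $\mathcal W$ of signed permutations of the $u_j$ acts on $\mathcal M$. Its invariants form the ring $\mathcal A$ of symmetric polynomials in the $\epsilon_j$. Let $s_0$ change the sign of $u_1$, and let $s_j$ exchange $u_j$ and $u_{j+1}$. Define

$$\tau_0=1-\frac{u_1+\xi_a}{u_1}(1-s_0),\qquad \tau_j=1-\frac{u_j-u_{j+1}+1}{u_j-u_{j+1}}(1-s_j).$$

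One has

$$\frac{u_j-u_{j+1}+1}{u_j-u_{j+1}}=\frac{1+z_jz_{j+1}-2z_{j+1}}{z_j-z_{j+1}},\qquad a(1-z_1)(u_1+\xi_a)=1-(1-a)z_1 .$$

So the $\tau_j$ preserve $\mathcal M$, and the first two conditions in (14) imply $\tilde\psi\circ\tau_j=\tilde\psi$ for $0\le j<r$.

We use a standard result on graded Hecke algebras [16]; see [17] for related uses in lattice Bethe ansatz problems. The $\tau_j$ satisfy the Coxeter relations of $\mathcal W$, and the average over the resulting representation is

$$\mathcal SF=\frac1{|\mathcal W|}\sum_{\sigma\in\mathcal W}\sigma\Big[F\prod_j\frac{u_j-\xi_a}{u_j}\prod_{i<j}\frac{(u_j+1)^2-u_i^2}{u_j^2-u_i^2}\Big]. \tag{15}$$

The map $\mathcal S:\mathcal M\to\mathcal A$ is $\mathcal A$-linear, with $\mathcal S1=1$. Since $\tilde\psi=\tilde\psi\circ\mathcal S$, the form $\tilde\psi$ is determined by its restriction to $\mathcal A$.

This restriction vanishes on a fixed ideal of finite codimension, whose zeros have all $z_j\in\Lambda$. By the third condition in (14), it also vanishes on the ideal $\mathcal J_L$ generated by the elements $\mathcal SF_g$, where

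$$F_g=z_r^L(u_r-\xi_b)\,g(\epsilon_r)$$

and $g$ is any polynomial. To compute these elements, put

$$Q(x)=\prod_j\big(1+\epsilon_j(x^2-\tfrac14)\big),\qquad \varphi(x)=(x-\xi_a)(x-\xi_b),$$

$$\Omega_L(x)=z(x)^L\,\frac{\varphi(x)\,Q(x+1)}{(x+\frac12)\,Q(x)} .$$

In (15), sum first over the subgroup fixing $u_r$, using $\mathcal S1=1$ in rank $r-1$. For generic $u_j$, the remaining $2r$ terms show that $2r\,\mathcal SF_g$ is the sum of the residues of $g(\epsilon(x))\Omega_L(x)$ at the roots $\pm u_j$ of $Q$.

By the residue theorem, this sum equals $I_r(g)$ minus the residues at $x=\pm\frac12$, where $I_r(g)$ is the coefficient of $1/x$ at infinity. At infinity, $\epsilon(x)=-x^{-2}+O(x^{-4})$ and

$$\Omega_L=x\exp\Big[\frac{2r-L-1/a-1/b+1/2}{x}+\frac{\text{const}-r}{x^2}+O(x^{-3})\Big],$$

where the constant depends only on $a$ and $b$. Thus $I_r(g)$ does not depend on the $\epsilon_j$. The residues at $\pm\frac12$ are polynomials in the $\epsilon_j$, because $Q(\pm\frac12)=1$. This expression for $\mathcal SF_g$ is therefore valid at every point.

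At a point with exactly $r'$ nonzero $\epsilon_j$, the degree of $Q$ is $2r'$. Applying the residue theorem again and evaluating $I_r(g)-I_{r'}(g)$ gives

$$2r\,\mathcal SF_g=\sum_{Q(x)=0}\operatorname{Res}\,g(\epsilon(x))\,\Omega_L(x)+2g(0)(r-r')\Big(r+r'-L-\frac1a-\frac1b\Big). \tag{16}$$

**Step 6: only the string survives.** There are finitely many points with all $z_j\in\Lambda$. Suppose that one of them is a zero of $\mathcal J_L$ for two different lengths $L,L'\ge2r$.

Choose $g$ with $g(0)=1$ and with $g(\epsilon(x))$ vanishing to high order at the roots of $Q$. Then (16) forces $r'=r$.

At each root of $Q$, $z(x)$ lies in $\Lambda\setminus\{1\}$, so it is not a root of unity. In particular $x\neq0,\pm\frac12$. The Taylor coefficients of $g(\epsilon(x))$ can thus be prescribed independently at each pair of roots $\pm x$. By (16), the function

$$\Omega_L(x)-\Omega_L(-x)=z(x)^L\,\Omega_0(x)-z(x)^{-L}\,\Omega_0(-x)$$

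is regular at every root. The same holds for $L'$, and $z(x)^{2(L-L')}\ne1$ there. Hence $\Omega_0$ itself is regular at the roots. This means that

$$\tilde\varphi(x)=\varphi(x)\,Q(x+1)/Q(x)$$

is a monic quadratic polynomial.

Put $\zeta=x+\frac12$, so that $\varphi=(\zeta-1/a)(\zeta-1/b)$. Since $Q$ is even in $x$, the substitution $\zeta\to-\zeta$ inverts $Q(x+1)/Q(x)$. As functions of $\zeta$, the two quadratics therefore satisfy $\tilde\varphi(\zeta)\tilde\varphi(-\zeta)=\varphi(\zeta)\varphi(-\zeta)$. It follows that $Q(x+1)/Q(x)$ is one of

$$1,\qquad \frac{\zeta+1/a}{\zeta-1/a},\qquad \frac{\zeta+1/b}{\zeta-1/b},\qquad \frac{(\zeta+1/a)(\zeta+1/b)}{(\zeta-1/a)(\zeta-1/b)} .$$

This ratio determines $Q$ up to a constant, and it equals $1+2r/x+O(x^{-2})$.

The first case is excluded by $r\geq1$. In the second and third, $1/a=r$ or $1/b=r$, and $Q\propto\prod_{i=1-r}^r(\zeta-i)$. This vanishes at $x=\frac12$, which is impossible. In the fourth case $1/a+1/b=r$, and up to the action of $\mathcal W$,

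$$u_j=j-\frac12-\frac1a,\qquad z_j=\frac{c_{j-1}}{c_j},\qquad c_j=1-ja. \tag{17}$$

If $2/a$ were an integer, one of these $u_j$ would be $0$ or $\pm\frac12$, which we have excluded.

Consequently, $\mathcal N_L=0$ for all large $L$ unless $1/a+1/b=r$ and $2/a\notin\mathbb Z$. In that case only the point (17) can contribute.

**Step 7: the string is a simple zero.** At (17) the numbers $\pm u_j$ are distinct and finite, so the $u_j$ are local coordinates for $\mathcal A$. By (15), and since the $\epsilon_j$ are distinct, $\mathcal J_L$ is locally generated by

$$z_j^{2L}\varphi(u_j)\prod_{i\ne j}\big((u_j+1)^2-u_i^2\big)-\varphi(-u_j)\prod_{i\ne j}\big((u_j-1)^2-u_i^2\big),\qquad 1\le j\le r .$$

Put $\eta_0=u_1+\xi_a$, $\eta_r=\xi_b-u_r$, and $\eta_j=u_{j+1}-u_j-1$ for $0<j<r$. These vanish at (17), and their sum is identically zero.

Because $2/a\notin\mathbb Z$, the only vanishing factor in the first term is $\eta_j$, and the only one in the second is $\eta_{j-1}$. The linearized equations therefore give

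$$d\eta_j=\theta_j\,c_j^{2L}\,d\eta_0,$$

with nonzero constants $\theta_j$ independent of $L$. The $|c_j|$ are distinct, so $\sum_{j=0}^r\theta_jc_j^{2L}\ne0$ for large $L$. Since $\sum_jd\eta_j=0$, all $d\eta_j$ vanish.

Thus $\mathcal J_L$ is locally the maximal ideal, and $\dim\mathcal N_L\le1$. Evaluation at (17) belongs to $\mathcal N_L$, because it annihilates all three prefactors in (14). It gives a multiple of the amplitudes of $\Psi_L$, whose eigenvalue is $a+b$. This proves the stated form of $f_L$ for large $L$ in each sector. The recurrence in $L$ from Step 1 extends it to all $L$.

Finally, $g_L$ is a nonzero sum of exponentials $\kappa^L$ with polynomial coefficients. For any $\kappa$ that occurs, (12) contains the exponential $(\kappa c_j)^{\ell_j}$. Hence $C$ has the $r+1$ distinct eigenvalues $\kappa c_j$, and $d\ge r+1$. ∎

Neither hypothesis on $C$ can be dropped. Step 3 gives resonant solutions away from the curves (11). If singular $C$ is allowed, then $\nu^{\otimes L}+\lambda e^{-(a+b)t}\mu^{\otimes L}$ is a matrix product solution of dimension three for all $a$ and $b$.

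## 5 Conclusions

The dynamic algebra of the twelve-parameter model represents every solution of the master equation. The existence of a representation therefore says nothing about integrability. Finite representations are exceptional. We have constructed an infinite hierarchy of them for a six-parameter family of reaction-diffusion processes, and another for the asymmetric exclusion process. Each yields an explicit eigenvector whose eigenvalue is independent of the length of the chain.

For the symmetric exclusion process the link with the Bethe ansatz is exact. A non-resonant finite solution can relax only through a Bethe state whose roots do not depend on $L$. The only such state is the string joining the two boundaries. It requires $1/(\alpha+\gamma)+1/(\beta+\delta)$ to be an integer, and the representation of [3] is the case where this integer is one. Even with resonances, finite time-dependent solutions exist only on a set of boundary rates of measure zero.

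Three problems remain open. The first is to list the resonant solutions, for which Step 4 can fail at pair momentum $\pi$. The second is to prove converses of Theorems 2 and 3 for processes with reactions or drift. The third is to decide whether the representation in Theorem 1 can always be chosen reduced.
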